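\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{Lattice points in the solid torus via a fourth moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chamizo and Raboso that the lattice point discrepancy of a solid torus dilated by $R$ is $O(R^{4/3+\epsilon})$. H\"older's inequality reduces the problem to the fourth moment of an exponential sum in one variable, and this moment unfolds into integrals with a rational phase. The argument also replaces $R^\epsilon$ by $(\log R)^{3/4}$.
\end{abstract}
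\maketitle

\section{Introduction}

The number of lattice points in a large dilate of a body in $\R^3$ is close to its volume, and a classical problem asks how close. For the ball of radius $R$, Chen \cite{chen} and Vinogradov \cite{vino} bounded the error by $O(R^{4/3+\epsilon})$. The later improvements \cite{ChIw}, \cite{heath}, \cite{BeKe} use the class number formula, which is special to that problem. For a non-convex body, the points of zero curvature may produce a second main term.

This happens for the solid torus
\[
\T=\Big\{(x,y,z)\in\R^3\;:\;\big(\rho'-\sqrt{x^2+y^2}\big)^2+z^2\le\rho^2\Big\},
\qquad 0<\rho<\rho'.
\]
Writing $J_1$ for the Bessel function, the quantities to be compared are
\begin{align*}
\mathcal N(R)&=\#\big\{\vec n\in\Z^3\;:\;R^{-1}\vec n\in\T\big\},\\
\mathcal M(R)&=2\pi^2\rho^2\rho'R^3+4\pi\rho\rho'R^2\sum_{n=1}^\infty\frac{J_1(2\pi\rho Rn)}{n}.
\end{align*}
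Our purpose is to give a simple proof of the following estimate.

\begin{theorem}\label{mainth}
For fixed $0<\rho<\rho'$ and all $R\ge2$, the discrepancy $\mathcal E(R)=\mathcal N(R)-\mathcal M(R)$ satisfies
\[
\mathcal E(R)=O\big(R^{4/3}(\log R)^{3/4}\big).
\]
In particular, $\mathcal E(R)=O(R^{4/3+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

The second assertion is the main theorem of Chamizo and Raboso \cite{ChRa}, who lowered the exponent $11/8$ of Nowak \cite{nowak}. The difficulty lies in a double sum of $e(s\sqrt{m+n^2})$, $s\asymp R$, with irregular coefficients depending on $m$. They treat it by the method of Chamizo and Iwaniec \cite{ChIw}. Cauchy's inequality, completion of sums and a case distinction lead to a van der Corput transform whose phase is only implicitly defined, and a bound for the new double sum is imported from Chamizo and Crist\'obal \cite{ChCr}. Such a bound takes a second differencing, a study of the derivatives of the implicit phase and an exponent pair. The later treatments for the sphere in \cite[\S4]{zheng} and \cite[\S4]{BeKe} follow the same steps.

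We avoid that double sum altogether. Detecting the equation $k=m+n^2$ by an integral and applying H\"older's inequality, we are left with the $L^4$ norm of
\[
\sum_{k\le K}e\big(s\sqrt k-\alpha k\big),\qquad 0\le\alpha\le1 .
\]
The van der Corput transform of this sum is explicit: up to a weight, it is the periodization of $e(s^2/(4x))$. Its fourth moment is therefore a sum of integrals in one variable, and it is enough to bound each of them by the first or second derivative test. No differencing, completion or exponent pair is needed. Since the coefficients in $m$ are arbitrary, one partial summation in one variable removes all the weights.

The reduction by Poisson summation and stationary phase follows the plan of \cite{ChRa}, with the smoothing of Hlawka \cite{hlawka} and the annular sections used in \cite{nowak}. Grouping two squares into one variable is a device from the sphere problem, and the exponents in Proposition~\ref{estimation} already occur in \cite[Lemma~3.1]{ChIw}. What we contribute is the way of proving that estimate. Expanding a moment into oscillatory integrals, and showing that several derivatives of the phase cannot be small together, is a known technique for correlations modulo one; see \cite{TeYe} and \cite{LuTe}.

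\

We extract the main term in \S2 and turn the remainder into an exponential sum in \S3. The fourth moment is estimated in \S4, and Theorem~\ref{mainth} is deduced in \S5. In \S6 we cover rational linear images of the torus. Besides Poisson summation we use three textbook tools, each stated where it is needed: stationary phase, the van der Corput transform and the derivative tests for integrals.

\

Both $\mathcal N(R)$ and $\mathcal M(R)$ depend only on $\rho R$ and $\rho'R$, so we take $\rho'=1$ and $0<\rho<1$. Implied constants may depend on $\rho$. We may suppose that $R$ is large, and we fix
\[
\delta=R^{-2/3}.
\]
We write $e(x)=e^{2\pi ix}$, $\widehat f(\vec\xi)=\int f(\vec x)e(-\vec\xi\cdot\vec x)\,d\vec x$, and $\|\cdot\|_p$ for the norm of $L^p[0,1]$. For $r(m)=\#\{(a,b)\in\Z^2:a^2+b^2=m\}$ and $x\ge1$ we have the classical bounds
\begin{equation}\label{rm}
\sum_{0\le m\le x}r(m)\ll x,\qquad \sum_{0\le m\le x}r(m)^2\ll x\log 2x .
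\end{equation}
(For the second, factor $a^2-c^2=d^2-b^2$ to get $u_1u_2=u_3u_4$ with all $|u_l|\le N=2\sqrt x$. There are $O(N^2)$ solutions with a zero entry. The positive ones have the form $(gi,hj,gj,hi)$, so they number at most $\sum_{i,j\le N}N^2/\max(i,j)^2\ll N^2\log N$.)

\section{The smoothing and the Poisson summation formula}

Let $\T_s$ be the set of points at distance at most $s$ from the circle $x^2+y^2=R^2$, $z=0$, and let $\chi_s$ be its characteristic function. Thus $R\T=\T_{\rho R}$. We vary $s$ rather than $R$ because the sets $\T_s$, unlike the dilates of $\T$, are nested. In this section and the next $|s-\rho R|\le2\delta$, so that $s\asymp R-s\asymp R$.

The main term is the total area of the sections at integer heights.

\begin{lemma}\label{areas}
We have
\[
\mathcal A(s):=\sum_{n\in\Z}\iint\chi_s(x,y,n)\,dx\,dy=\mathcal M(R)+O(R^{4/3}).
\]
\end{lemma}

\begin{proof}
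Put $h_s(z)=\sqrt{\max(s^2-z^2,0)}$. A non-empty section at height $n$ is an annulus with radii $R\pm h_s(n)$, hence $\mathcal A(s)=4\pi R\sum_nh_s(n)$. We have $\widehat h_s(0)=\pi s^2/2$ and $\widehat h_s(n)=sJ_1(2\pi sn)/(2n)$ for $n\ne0$. These values are absolutely summable and $h_s$ is continuous with compact support, so Poisson summation gives $\mathcal A(\rho R)=\mathcal M(R)$.

The function $|h_s-h_{\rho R}|$ has integral $O(R\delta)$, maximum $O((R\delta)^{1/2})$ and at most four intervals of monotonicity. Its sum over $\Z$ is therefore $O(R\delta)=O(R^{1/3})$.
\end{proof}

Fix a smooth radial function $\psi\ge0$ on $\R^3$ with integral $1$, supported in the unit ball. Then $\widehat\psi(\vec\xi)=\eta(\|\vec\xi\|)$, where $\eta$ is a real Schwartz function.

\begin{proposition}\label{poisson}
We have
\[
|\mathcal E(R)|\le\max_{s=\rho R\pm\delta}|E(s)|+O(R^{4/3}),
\qquad\text{where}\quad
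E(s)=\sum_{\substack{\vec n\in\Z^3\\ n_1^2+n_2^2\ne0}}\eta\big(\delta\|\vec n\|\big)\widehat\chi_s(\vec n).
\]
\end{proposition}

\begin{proof}
Let $s=\rho R\pm\delta$ and let $\chi_s^*$ be the convolution of $\chi_s$ with $\delta^{-3}\psi(\cdot/\delta)$. By the triangle inequality, $\chi_{s-\delta}\le\chi_s^*\le\chi_{s+\delta}$. Poisson summation in $\Z^3$, followed by Poisson summation in $\Z$ for the frequencies with $n_1=n_2=0$, gives
\[
\sum_{\vec n\in\Z^3}\chi_s^*(\vec n)=E(s)+\sum_{n\in\Z}\iint\chi_s^*(x,y,n)\,dx\,dy .
\]
The last sum lies between $\mathcal A(s-\delta)$ and $\mathcal A(s+\delta)$, so it is $\mathcal M(R)+O(R^{4/3})$. Finally, $\mathcal N(R)$ lies between the two values of the left hand side.
\end{proof}

\section{Reduction to an exponential sum}

We use stationary phase on the circle \cite[Theorem~7.7.5]{hormander}: if $F$ is smooth and $2\pi$-periodic and $\Lambda\ge1$, then
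\begin{multline}\label{sp}
\int_0^{2\pi}F(\theta)e\big(\Lambda\cos(\theta-\theta_0)\big)\,d\theta\\
=\frac{F(\theta_0)e(\Lambda-\frac18)+F(\theta_0+\pi)e(-\Lambda+\frac18)}{\Lambda^{1/2}}
+O\Big(\frac{\|F\|_{C^4}}{\Lambda^{3/2}}\Big).
\end{multline}

\begin{proposition}\label{stationary}
Let $\vec n=(n_1,n_2,n)\in\Z^3$, $m=n_1^2+n_2^2\ge1$ and $k=m+n^2$. Up to an error $O(R^{1/2}m^{-3/4}k^{-1/2})$, the value $\widehat\chi_s(\vec n)$ is twice the real part of
\begin{equation}\label{asym}
\frac{(Rs)^{1/2}}{2\pi m^{1/4}k^{3/4}}\sum_{\sigma=\pm1}
\Big(1+\frac{\sigma s}{R}\sqrt{\frac mk}\Big)^{1/2}
e\Big(\sigma R\sqrt m+s\sqrt k-\frac{3+\sigma}8\Big).
\end{equation}
\end{proposition}

\begin{proof}
By the symmetries of $\T_s$, we have $\widehat\chi_s(\vec n)=\int_{\T_s}e(\vec\xi\cdot\vec x)\,d\vec x$ with $\vec\xi=(\sqrt m,0,n)$. The integrand is the divergence of $\vec\xi\,e(\vec\xi\cdot\vec x)/(2\pi ik)$. Parametrize the boundary by $(u\cos\varphi,u\sin\varphi,s\sin\theta)$, where $u=R+s\cos\theta\asymp R$. The divergence theorem turns the integral into
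\[
\frac{s}{2\pi ik}\int_0^{2\pi}\!\!\int_0^{2\pi}
u\big(\sqrt m\cos\theta\cos\varphi+n\sin\theta\big)
e\big(u\sqrt m\cos\varphi+sn\sin\theta\big)\,d\varphi\,d\theta .
\]
Apply \eqref{sp} in $\varphi$, with $\Lambda=u\sqrt m$ and $\|F\|_{C^4}\ll R\sqrt k$. Up to the stated error we get
\[
\frac{s}{2\pi ikm^{1/4}}\sum_{\sigma=\pm1}e\Big(\sigma R\sqrt m-\frac\sigma8\Big)
\int_0^{2\pi}u^{1/2}p_\sigma(\theta)e\big(sp_\sigma(\theta)\big)\,d\theta,
\]
where $p_\sigma(\theta)=\sigma\sqrt m\cos\theta+n\sin\theta=\sqrt k\cos(\theta-\theta_\sigma)$ and $\cos\theta_\sigma=\sigma\sqrt{m/k}$.

Now apply \eqref{sp} in $\theta$, with $\Lambda=s\sqrt k$ and $\|F\|_{C^4}\ll(Rk)^{1/2}$. The points $\theta_\sigma$ contribute \eqref{asym}, and the points $\theta_\sigma+\pi$ contribute its conjugate. The new error is $O(m^{-1/4}k^{-5/4})$, which is admissible because $m\le k$.
\end{proof}

\section{Estimation by a fourth moment}

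All the cancellation that we need is contained in the next bound.

\begin{proposition}\label{estimation}
Let $s\ge1$ and $1\le K\le s^2$. For any complex numbers $\beta_m$,
\[
\sum_{\substack{m\ge1,\ n\in\Z\\ m+n^2\le K}}\beta_m\,e\big(s\sqrt{m+n^2}\big)
\ll\Big(\sum_{m\le K}|\beta_m|^2\Big)^{1/2}(K\log2K)^{1/4}\big(K^{1/2}+s^{3/8}K^{3/16}\big).
\]
\end{proposition}

The last factor is the $L^4$ norm mentioned in the introduction.

\begin{lemma}\label{fourth}
For $s$ and $K$ as above, $B(\alpha)=\sum_{1\le k\le K}e(s\sqrt k-\alpha k)$ satisfies
\[
\|B\|_4\ll K^{1/2}+s^{3/8}K^{3/16}.
\]
\end{lemma}

We recall the two tools used in its proof. The first is the van der Corput transform (\cite[Lemma~3.6]{GrKo}, \cite[Lemma~5.5.3]{huxley}). Let $1\le L\le L'\le2L$ and $T\ge L$. If a real $f\in C^4[L,L']$ satisfies $-f''\asymp TL^{-2}$ and $f^{(j)}\ll TL^{-j}$ for $j=3,4$, then
\begin{multline}\label{B}
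\sum_{L\le k\le L'}e\big(f(k)\big)
=\sum_{f'(L')\le\nu\le f'(L)}\frac{e\big(f(x_\nu)-\nu x_\nu-\frac18\big)}{|f''(x_\nu)|^{1/2}}\\
+O\big(LT^{-1/2}+\log(2+T/L)\big),
\end{multline}
where $f'(x_\nu)=\nu$. The second is the pair of derivative tests \cite[\S5.1]{huxley}. If $\Phi$ is real and $C^2$ on an interval $J$, and both $\Phi'$ and $W:J\to[0,1]$ are monotonic, then
\begin{equation}\label{tests}
\int_JW(x)e\big(\Phi(x)\big)\,dx\ll\min\Big(\big(\inf_J|\Phi'|\big)^{-1},\ \big(\inf_J|\Phi''|\big)^{-1/2}\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{fourth}]
By dyadic subdivision, it suffices to prove the bound $L^{1/2}+s^{3/8}L^{3/16}$ for a block $L\le k\le L'$ with $1\le L\le s^2$ and $L'\le2L$. Apply \eqref{B} with $f(x)=s\sqrt x-\alpha x$ and $T=s\sqrt L$. The error is $O(L^{1/2}+\log(2+s))$ uniformly in $\alpha$, which is admissible. Moreover
\[
x_\nu=\frac{s^2}{4(\alpha+\nu)^2},\qquad
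f(x_\nu)-\nu x_\nu=\frac{s^2}{4(\alpha+\nu)},\qquad
|f''(x_\nu)|=\frac{2(\alpha+\nu)^3}{s^2}.
\]
Put $V=s/(4\sqrt L)\ge1/4$ and $I=[s/(2\sqrt{L'}),s/(2\sqrt L)]\subset[V,2V]$. The main term of \eqref{B} is an absolute constant times $sV^{-3/2}G(\alpha)$, where
\[
G(\alpha)=\sum_{\nu\in\Z}g(\alpha+\nu),\qquad
g(x)=\Big(\frac Vx\Big)^{3/2}e\Big(\frac{s^2}{4x}\Big)\quad\text{for }x\in I,
\]
and $g=0$ outside $I$. Since $s^4V^{-6}(V^2+V^{9/2}s^{-1})\asymp L^2+s^{3/2}L^{3/4}$, it remains to show that
\begin{equation}\label{goal}
\|G\|_4^4\ll V^2+V^{9/2}s^{-1}.
\end{equation}

Expand the fourth power and use one of the four sums to unfold the integral:
\[
\|G\|_4^4=\sum_{|a|,|b|,|c|\le V}\ \int_\R g(x)g(x+a)\overline{g(x+b)g(x+c)}\,dx .
\]
Each integrand is supported on an interval $J$ of length at most $V$. There it equals $We(\Phi)$, with $W:J\to[0,1]$ decreasing and
\[
\Phi(x)=\frac{s^2}4\Big(\frac1x+\frac1{x+a}-\frac1{x+b}-\frac1{x+c}\Big).
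\]
The $O(V)$ triples with $(b,c)=(0,a)$ or $(a,0)$ contribute $O(V^2)$. For every other triple we claim that, throughout $J$,
\begin{equation}\label{lower}
V|\Phi'|+V^2|\Phi''|\gg Y:=s^2V^{-3}\big(1+|bc|\big).
\end{equation}

To see this, let $t_1,t_2,t_3,t_4\in[1/4,1]$ be the values of $V^2/(x+j)^2$ at $j=0,a,b,c$. The left hand side of \eqref{lower} is comparable to $s^2V^{-1}(|p|+|q|)$, where
\[
p=t_1+t_2-t_3-t_4,\qquad q=t_1^{3/2}+t_2^{3/2}-t_3^{3/2}-t_4^{3/2}.
\]
If $b=0$, then $c\ne a$ and $|p|=|t_2-t_4|\gg V^{-1}\gg V^{-2}$, as required. The case $c=0$ is symmetric. If $bc\ne0$, consider the divided difference
\[
D(u,v)=\frac{u^{3/2}-v^{3/2}}{u-v}=\frac32\int_0^1\big(\lambda u+(1-\lambda)v\big)^{1/2}\,d\lambda,
\]
defined by the integral when $u=v$. Both of its partial derivatives are positive and $\asymp1$ on $[1/4,1]^2$. By the mean value theorem there are positive $\kappa_1,\kappa_2\asymp1$ such that
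\begin{align*}
q-pD(t_4,t_2)&=(t_1-t_3)\big(D(t_1,t_3)-D(t_4,t_2)\big)\\
&=(t_1-t_3)\big(\kappa_1(t_1-t_4)+\kappa_2(t_3-t_2)\big).
\end{align*}
As $t_3-t_2=t_1-t_4-p$, we obtain $|p|+|q|\gg|t_1-t_3|\,|t_1-t_4|\asymp|bc|V^{-2}$. This proves \eqref{lower}.

The functions $\Phi''$ and $\Phi'\pm V\Phi''$ are rational of bounded degree, so their sign changes cut $J$ into $O(1)$ intervals. On each of these $\Phi'$ is monotonic, and one of the two terms on the left of \eqref{lower} is $\gg Y$ throughout. By \eqref{tests} and the trivial bound,
\[
\int_JWe(\Phi)\ll V\min(1,Y^{-1})+VY^{-1/2}\ll VY^{-1/2}=\frac{V^{5/2}}{s\,(1+|bc|)^{1/2}}.
\]
There are $O(V)$ values of $a$, and $\sum_{|b|,|c|\le V}(1+|bc|)^{-1/2}\ll V$. This gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{estimation}]
Let
\[
P(\alpha)=\sum_{1\le m\le K}\beta_me(\alpha m),\qquad \Theta(\alpha)=\sum_{n^2\le K}e(\alpha n^2).
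\]
By orthogonality our sum equals $\int_0^1P\Theta B\,d\alpha$, and by H\"older's inequality its modulus is at most $\|P\|_2\|\Theta\|_4\|B\|_4$. Parseval's identity and \eqref{rm} give
\begin{equation}\label{theta}
\|P\|_2^2=\sum_{m\le K}|\beta_m|^2,\qquad
\|\Theta\|_4^4\le\sum_{0\le j\le2K}r(j)^2\ll K\log2K,
\end{equation}
and Lemma~\ref{fourth} bounds the third norm.
\end{proof}

\section{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Let $s=\rho R\pm\delta$ and insert Proposition~\ref{stationary} into the sum $E(s)$ of Proposition~\ref{poisson}. By \eqref{rm}, the error terms with $K\le k<2K$ contribute $O\big(R^{1/2}K^{1/4}(1+\delta^2K)^{-1}\big)$. Summing over $K=1,2,4,\dots$ gives $O(R^{1/2}\delta^{-1/2})=O(R^{5/6})$. It is therefore enough to prove, for $\sigma=\pm1$, that
\[
S=\sum_{m\ge1}\sum_{n\in\Z}\frac{r(m)e(\sigma R\sqrt m)}{m^{1/4}}\,w_m(m+n^2)\,e\big(s\sqrt{m+n^2}\big)
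\ll R^{1/3}(\log R)^{3/4},
\]
where
\[
w_m(t)=t^{-3/4}\Big(1+\frac{\sigma s}R\sqrt{\frac mt}\Big)^{1/2}\eta\big(\delta\sqrt t\big),\qquad t\ge m.
\]
The middle factor is $\asymp1$ and has derivative $O(1/t)$, because $\rho<1$. Also $\eta(u)$ and $u\eta'(u)$ are $O((1+u^2)^{-1})$. Hence, uniformly in $m\le t$,
\[
w_m'(t)\ll t^{-7/4}(1+\delta^2t)^{-1}.
\]
Writing $w_m(k)=-\int_k^\infty w_m'(t)\,dt$, we get $S=-\int_1^\infty U(t)\,dt$ with
\[
U(t)=\sum_{\substack{m\ge1,\ n\in\Z\\ m+n^2\le t}}\beta_m(t)\,e\big(s\sqrt{m+n^2}\big),
\qquad
\beta_m(t)=\frac{r(m)e(\sigma R\sqrt m)}{m^{1/4}}\,w_m'(t).
\]

Taking absolute values term by term gives $U(t)\ll t^{-1/2}(1+\delta^2t)^{-1}$. This justifies the interchange of sum and integral. It also shows that the ranges $t\le R^{2/3}$ and $t\ge s^2$ contribute $O(R^{1/3}+\delta^{-2}s^{-1})=O(R^{1/3})$.

In the remaining range we use Proposition~\ref{estimation} with $K=t$. By \eqref{rm} we have $\sum_{1\le m\le t}r(m)^2m^{-1/2}\ll t^{1/2}\log R$ there, and so
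\begin{align*}
\int_{R^{2/3}}^{s^2}|U(t)|\,dt
&\ll(\log R)^{3/4}\int_{R^{2/3}}^\infty\frac{t^{-3/4}+R^{3/8}t^{-17/16}}{1+\delta^2t}\,dt\\
&\ll(\log R)^{3/4}\big(\delta^{-1/2}+R^{3/8-1/24}\big).
\end{align*}
Both terms in the last parenthesis equal $R^{1/3}$.
\end{proof}

\section{A generalization}

Chamizo and Raboso extend their theorem to rational linear images of $\T$ by splitting the frequencies into residue classes \cite[\S6]{ChRa}. The same device fits the present proof.

\begin{theorem}
Fix $A\in\mathrm{GL}_3(\Q)$, and let $\ell$ be the least positive number with $(0,0,\ell)\in A^t\Z^3$. For $R\ge2$,
\[
\#\big\{\vec n\in\Z^3\;:\;R^{-1}\vec n\in A\T\big\}
=|\det A|\,\ell^{-3}\mathcal M(\ell R)+O_A\big(R^{4/3}(\log R)^{3/4}\big).
\]
\end{theorem}

\begin{proof}
Replacing $(A,R)$ by $(\mu A,R/\mu)$ changes neither the count nor the main term, so we may take $A$ integral. Put $d=|\det A|$. In the proof of Proposition~\ref{poisson} we now use
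\[
\sum_{\vec n\in\Z^3}\chi_s^*(A^{-1}\vec n)=d\sum_{\vec n\in A^t\Z^3}\eta\big(\delta\|\vec n\|\big)\widehat\chi_s(\vec n).
\]
The frequencies on the $z$-axis give $d\ell^{-1}\sum_n\iint\chi_s^*(x,y,n/\ell)\,dx\,dy$. The proof of Lemma~\ref{areas}, applied to $\ell\T_s$, shows that this is $d\ell^{-3}\mathcal M(\ell R)+O(R^{4/3})$.

For the other frequencies, note that $A^t\Z^3$ is a union of residue classes of $\Z^3$ modulo $d$. Restricting to one class has two effects on \S5. First, $r(m)$ is replaced by a number between $0$ and $r(m)$, which is harmless because the $\beta_m$ are arbitrary. Second, $n$ is confined to a progression. We impose the same condition in $\Theta$, and \eqref{theta} remains true because $\|\Theta\|_4^4$ counts solutions of an equation. The estimates of \S5 then hold for each class.
\end{proof}

\begin{thebibliography}{Now08}

\bibitem[BK26]{BeKe}
C.~Bellotti and B.~Kerr.
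\newblock On the Gauss sphere problem.
\newblock arXiv:2610.29636, 2026.

\bibitem[CC12]{ChCr}
F.~Chamizo and E.~Crist\'obal.
\newblock The sphere problem and the $L$-functions.
\newblock {\em Acta Math. Hungar.}, 135(1-2):97--115, 2012.

\bibitem[Che63]{chen}
J.-R. Chen.
\newblock Improvement on the asymptotic formulas for the number of lattice points in a region of the three dimensions (II).
\newblock {\em Sci. Sinica}, 12:751--764, 1963.

\bibitem[CI95]{ChIw}
F.~Chamizo and H.~Iwaniec.
\newblock On the sphere problem.
\newblock {\em Rev. Mat. Iberoamericana}, 11(2):417--429, 1995.

\bibitem[CR14]{ChRa}
F.~Chamizo and D.~Raboso.
\newblock Lattice points in the 3-dimensional torus.
\newblock arXiv:1412.5956, 2014.

\bibitem[GK91]{GrKo}
S.~W. Graham and G.~Kolesnik.
\newblock {\em Van der Corput's method of exponential sums}.
\newblock Cambridge University Press, 1991.

\bibitem[HB99]{heath}
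D.~R. Heath-Brown.
\newblock Lattice points in the sphere.
\newblock In {\em Number theory in progress, Vol.~2}, pages 883--892. de Gruyter, 1999.

\bibitem[Hla50]{hlawka}
E.~Hlawka.
\newblock \"Uber Integrale auf konvexen K\"orpern. I.
\newblock {\em Monatsh. Math.}, 54:1--36, 1950.

\bibitem[H\"or90]{hormander}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators I}.
\newblock Springer, second edition, 1990.

\bibitem[Hux96]{huxley}
M.~N. Huxley.
\newblock {\em Area, lattice points, and exponential sums}.
\newblock Oxford University Press, 1996.

\bibitem[LT21]{LuTe}
C.~Lutsko and N.~Technau.
\newblock Correlations of the fractional parts of $\alpha n^\theta$.
\newblock arXiv:2112.11524, 2021.

\bibitem[Now08]{nowak}
W.~G. Nowak.
\newblock The lattice point discrepancy of a torus in $\R^3$.
\newblock {\em Acta Math. Hungar.}, 120(1-2):179--192, 2008.

\bibitem[TY20]{TeYe}
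N.~Technau and N.~Yesha.
\newblock On the correlations of $n^\alpha$ mod 1.
\newblock arXiv:2006.16629, 2020.

\bibitem[Vin63]{vino}
I.~M. Vinogradov.
\newblock On the number of integer points in a sphere.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 27:957--968, 1963.

\bibitem[Zhe13]{zheng}
F.~Zheng.
\newblock Gauss sphere problem with polynomials.
\newblock arXiv:1312.0108, 2013.

\end{thebibliography}

\end{document}
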